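\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iend}{\underline{\mathrm{End}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Vect}{\mathrm{Vec}}

\begin{document}

\title{Quantum subgroups of the Haagerup-Izumi fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

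\begin{abstract}
We classify the module categories over the Haagerup-Izumi fusion categories of odd order. The even part of a Haagerup-Izumi subfactor for $\Z/n\Z$ has exactly one indecomposable module category for each divisor of $n$, and one more coming from the subfactor itself. Its Brauer-Picard group consists of outer automorphisms and embeds in $(\Z/n\Z)^\times$, and the standard invariant is determined by the Drinfeld center. The classification uses fusion combinatorics of the Brauer-Picard groupoid. It allows arbitrary associators and does not require unitarity.
\end{abstract}

\section{Introduction}

In \cite{Iz01} Izumi showed that the Haagerup subfactor \cite{AH} is the case $G=\Z/3\Z$ of a construction which makes sense for any abelian group $G$ of odd order $n$. The principal even part has simple objects $\alpha_g$ and $\alpha_g\rho$, for $g\in G$, with
$$\alpha_g\alpha_h=\alpha_{g+h},\qquad \rho\alpha_g=\alpha_{-g}\rho,\qquad \rho^2=1+\sum_{g\in G}\alpha_g\rho,$$
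and the subfactor comes from a Q-system for $1+\rho$. Izumi found an example for $\Z/5\Z$. Evans and Gannon found further examples and argued that there should be an infinite series \cite{EG11}. There are also categories with these fusion rules which are not unitary \cite{EG17}, or whose invertible objects have a nontrivial associator \cite{Iz17}. Examples have now been constructed for every cyclic group of odd order; see Huang \cite{Hu} and Gannon, Schopieray and Yadav \cite{GSY}.

A basic problem for any such category is to find its quantum subgroups, that is, its indecomposable module categories. These determine the Morita equivalence class, the subfactors having the given even part, and the Lagrangian algebras in the center. For the Haagerup subfactor the problem was solved by Grossman and Snyder \cite{GS12}, who found exactly three module categories and discussed how far their results extend to Izumi's subfactors. It has since been solved for the Asaeda-Haagerup subfactor \cite{GS16,GIS}, for subfactors of index $3+\sqrt5$ \cite{Gr16}, and for the Extended Haagerup subfactor \cite{GMPPS}. These results treat one Morita equivalence class at a time. To our knowledge there has been no classification for the Haagerup-Izumi series.

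There are two reasons why the answer is not obvious. The Grothendieck ring has many modules which might or might not come from module categories; for instance, there is one of rank two for each way of writing $n^2+4$ as a sum of two squares. Moreover, the closely related Asaeda-Haagerup categories do have unexpected module categories, which give the subfactors $AH+1$ and $AH+2$.

In \cite{Gr15}, following \cite{GS16}, the existence of those two subfactors was deduced without computing any intertwiners. One composes Morita equivalences which are already known, and observes that the fusion rules leave very few possibilities for the result. In this paper we use the same idea to rule module categories out, for all odd $n$ at once. Given an unknown module category, we compose it with a Morita equivalence coming from a subgroup of $G$, chosen so that the invertible objects act freely on one orbit. A single norm computation then leaves two possibilities. A second composition, this time with the subfactor, shows that for cyclic $G$ the less obvious possibility occurs at most once.

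The result is as follows. Let $\cH$ be any fusion category with the above fusion rules. Each indecomposable module category over $\cH$ is either induced from the subcategory of invertible objects, or else comes from an algebra $1+\rho$ in a category obtained from $\cH$ by dualizing a subgroup (Theorem \ref{general}). If $G$ is cyclic, there is at most one of the second kind (Theorem \ref{unique}).

For a Haagerup-Izumi subfactor with $G=\Z/n\Z$ this describes the whole Brauer-Picard groupoid (Theorem \ref{main}). There are exactly $\tau(n)+1$ fusion categories in the Morita equivalence class, where $\tau(n)$ is the number of divisors of $n$. In particular there are three whenever $n$ is prime, as in the Haagerup case. Every Morita autoequivalence of the principal even part is an outer automorphism, and these form a subgroup of $(\Z/n\Z)^\times$. Two such subfactors with equivalent Drinfeld centers have the same standard invariant. We also describe the connected \'etale algebras in the center. By \cite{DMNO}, these govern the extensions of vertex operator algebras realizing the center, such as those studied in \cite{ER}.

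We do not treat groups of even order. For noncyclic $G$ we parametrize the module categories of the second kind, but we do not prove that there is at most one.

The remaining sections are arranged as follows.

Section 2 collects the facts that we need about module categories, Morita equivalence, centers and pointed categories.

Section 3 introduces the Haagerup-Izumi categories and shows that this class is closed under dualizing a subgroup.

Section 4 classifies the module categories.

Section 5 describes the Brauer-Picard groupoid and gives the applications.

\section{Preliminaries}

\subsection{Algebras and module categories}\label{prelim}

All categories are linear over $\C$. Module categories are nonzero finite semisimple left module categories. We write $(x,y)$ for the dimension of $\Hom(x,y)$, and extend this to an inner product on the Grothendieck group. We write $\dim$ for Frobenius-Perron dimension, and often omit tensor product symbols. By an \emph{algebra} we always mean a separable algebra $A$ with $(1,A)=1$. For example, an irreducible Q-system is an algebra.

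Let $\cM$ be an indecomposable module category over a fusion category $\cC$. We use the following standard facts; see \cite{Os} and \cite[Chapters 3 and 7]{EGNO}.

Each object $x$ of $\cM$ has an internal endomorphism object $\iend(x)$ in $\cC$, with $(\sigma,\iend(x))=(\sigma x,x)$. If $x$ is simple then $A=\iend(x)$ is an algebra, and $\cM$ is equivalent to the category $\cC_A$ of right $A$-modules, with $x$ going to $A$. Every algebra arises in this way. By the Perron-Frobenius theorem, the subspace of the complexified Grothendieck group of $\cM$ on which every $\sigma\in\cC$ acts by the scalar $\dim(\sigma)$ is one-dimensional.

For an algebra $A$, the category ${}_A\cC_A$ of bimodules is a fusion category with the same dimension as $\cC$. It is called the dual category of $\cC_A$. The dimension of a bimodule is the dimension of its underlying object divided by $\dim(A)$.

Let ${}_A\cM$ be the category of left $A$-modules in $\cM$. Then $\cM\mapsto{}_A\cM$ is a bijection from indecomposable module categories over $\cC$ to those over ${}_A\cC_A$, up to equivalence, and it preserves dual categories. This is the operation of composing $\cM$ with the Morita equivalence ${}_A\cC$. For $y\in{}_A\cM$, the internal endomorphism object of $y$ in ${}_A\cC_A$ is the object $\iend(y)$ of $\cC$ with its natural bimodule structure. For $x,y\in\cM$, the free modules satisfy
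\begin{equation}\label{free}
(A\otimes x,A\otimes y)_{{}_A\cM}=(x,Ay)_{\cM}.
\end{equation}

\subsection{Morita equivalence}\label{morita}

The fusion categories Morita equivalent to $\cC$ are the dual categories of its indecomposable module categories. Together with the invertible bimodule categories between them, they form the Brauer-Picard groupoid \cite{ENO10}. Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 3.1]{ENO11}.

The Brauer-Picard group of $\cC$ acts on the set of equivalence classes of indecomposable module categories. Two of these lie in the same orbit if and only if their dual categories are equivalent. The stabilizer of the regular module category $\cC$ is the group $\Out(\cC)$ of tensor autoequivalences modulo conjugation by invertible objects; see \cite{GS12,GS16}.

\subsection{The center}\label{center}

For an algebra $A$ in $\cC$, the functor $z\mapsto z\otimes A$ is a tensor functor $Z(\cC)\to{}_A\cC_A$. It is the composition of an equivalence $Z(\cC)\cong Z({}_A\cC_A)$ with the forgetful functor, so every simple bimodule is a summand of some $z\otimes A$. Let $L_A$ be the image of the unit under its right adjoint.

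The following facts from \cite{DMNO} are needed only for Corollary \ref{etale}. The assignment $\cC_A\mapsto L_A$ is a bijection from indecomposable module categories to Lagrangian algebras in $Z(\cC)$ (Proposition 4.8). Every connected \'etale algebra in $Z(\cC)$ is a subalgebra of a Lagrangian algebra (Corollary 3.30 and Propositions 3.16 and 5.8). The \'etale subalgebras of $L_A$ are in inclusion-reversing bijection with the fusion subcategories $\cS$ of ${}_A\cC_A$, and the subalgebra corresponding to $\cS$ has dimension $\dim(\cC)/\dim(\cS)$ (Theorem 4.10). When $A=1$, this subalgebra is the image of the unit under the right adjoint of the forgetful functor from $Z(\cC)$ to the relative center $Z_{\cS}(\cC)$.

\subsection{Pointed categories}\label{pointed}

Let $\cP=\Vect_G^\omega$, with $G$ a finite abelian group. The underlying object of an algebra in $\cP$ is the sum of the elements of a subgroup $H$ on which the class of $\omega$ is trivial. The isomorphism classes of algebras supported on such an $H$ form a torsor for $H^2(H,\C^\times)$, which is the group of alternating bicharacters of $H$. In particular, this group is trivial when $H$ is cyclic. If $\cP$ has a module category with a single simple object, then the class of $\omega$ is trivial.

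Antisymmetrizing $\omega$ gives an alternating tricharacter $\Alt(\omega)$ of $G$, which depends only on the class of $\omega$. The simple objects of $Z(\cP)$ lying over $g$ correspond to the irreducible projective representations of $G$ for a cocycle with commutator $\Alt(\omega)(g,\cdot,\cdot)^{\pm1}$; see \cite{MN}. Thus if $\Alt(\omega)=1$, the center is pointed. Its simple objects then form an abelian group $\Gamma$, and there is an exact sequence
\begin{equation}\label{seq}
0\to\widehat G\to\Gamma\to G\to0 .
\end{equation}
Here $\widehat G$ is the group of half-braidings on the unit object. If $\omega$ is trivial then $\Gamma\cong G\times\widehat G$.

\section{The Haagerup-Izumi categories}

\subsection{Fusion rules}

From now on $G$ is an abelian group of odd order $n\geq3$.

\begin{definition}
A Haagerup-Izumi category for $G$ is a fusion category $\cH$ with $2n$ simple objects $\alpha_g$ and $\alpha_g\rho$, for $g\in G$, satisfying the fusion rules in the introduction. A Haagerup-Izumi subfactor is a subfactor given by a Q-system for $1+\rho$ in a unitary Haagerup-Izumi category.
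\end{definition}

We write $\cH=\cP\oplus\cQ$, where $\cP=\Vect_G^\omega$ is spanned by the $\alpha_g$ and $\cQ$ by the $\alpha_g\rho$. Both summands are closed under left and right multiplication by $\cP$. We have
$$\dim(\rho)=d:=\frac{n+\sqrt{n^2+4}}{2},\qquad d^2=1+nd,$$
and $d$ is irrational. The object $\rho$ is self-dual. Since $\alpha_g\rho\alpha_{-g}=\alpha_{2g}\rho$ and $n$ is odd, all of the objects $\alpha_g\rho$ are conjugate. Each of them generates $\cH$.

The next lemma is well known in the unitary case; see \cite{GS12}. Fix nonzero morphisms $e:\rho^2\to1$ and $v:\rho^2\to\rho$.

\begin{lemma}\label{onealg}
The morphisms $e\otimes1_\rho$ and $1_\rho\otimes e$ are linearly independent. The object $1+\rho$ has at most one algebra structure, up to isomorphism.
\end{lemma}

\begin{proof}
Bending one strand identifies $\Hom(\rho^3,\rho)$ with $\Hom(\rho^2,\rho^2)$. It sends the two morphisms to nonzero multiples of the projection onto the summand $1$ and of the identity. These are independent.

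An algebra structure is determined by its components $\lambda e$ and $\mu v$ on $\rho^2$. Associativity gives
$$\lambda(e\otimes1-1\otimes e)=\mu^2\big(v(1\otimes v)-v(v\otimes1)\big).$$
If $\mu=0$ then $\lambda=0$, so $\rho$ is a nilpotent ideal, contradicting separability. We may therefore rescale $\rho$ so that $\mu=1$. The equation then determines $\lambda$.
\end{proof}

\subsection{Dualizing a subgroup}

The third Haagerup category in \cite{GS12} is the category of bimodules over an algebra in $\cP$, and it has the same fusion rules as $\cH$. We need this for every algebra in $\cP$ and every associator, so we give a proof.

The functor $x\mapsto x\otimes\rho$ is an equivalence $\cP\to\cQ$ of left $\cP$-module categories. The right action of $\cP$ on $\cQ$ therefore defines a tensor autoequivalence $w$ of $\cP$, together with natural isomorphisms $\rho\otimes x\to w(x)\otimes\rho$ which are compatible with tensor products. We have $w(\alpha_g)\cong\alpha_{-g}$.

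\begin{lemma}\label{w}
The center $Z(\cP)$ is pointed, and $w$ acts on its group $\Gamma$ of simple objects by inversion. For every algebra $A$ in $\cP$, the algebras $w(A)$ and $A$ are isomorphic.
\end{lemma}

\begin{proof}
We have isomorphisms $\rho^2\otimes x\to w^2(x)\otimes\rho^2$ compatible with tensor products. The component of $\rho^2$ in $\cP$ is $1$, so these restrict to a monoidal isomorphism from the identity functor to $w^2$.

The existence of $w$ shows that the class of $\omega$ is invariant under inversion. Inversion sends the tricharacter $\Alt(\omega)$ to its inverse. Since $n$ is odd, $\Alt(\omega)=1$, and so $Z(\cP)$ is pointed.

The involution $w$ of $\Gamma$ acts by inversion on both ends of (\ref{seq}). These have odd order, so $w$ has no nonzero fixed point in $\Gamma$. As $z+w(z)$ is fixed, we get $w(z)=-z$.

Finally, suppose that $A$ is supported on $H$. Then $w$ acts as an involution on the torsor of algebras supported on $H$. Inversion acts trivially on alternating bicharacters, so this involution is translation by an element of $H^2(H,\C^\times)$. That group has odd order, so the translation is trivial.
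\end{proof}

\begin{lemma}\label{dual}
Let $A$ be an algebra in $\cP$. Then $\cH'={}_A\cH_A$ is a Haagerup-Izumi category for an abelian group $G'$ of order $n$, with pointed part $\cP'={}_A\cP_A$.
\end{lemma}

\begin{proof}
We have $\cH'=\cP'\oplus\cQ'$, where $\cQ'={}_A\cQ_A$. Every simple object of $\cP'$ is a summand of $z\otimes A$ for some $z\in\Gamma$, and these objects are invertible. Hence $\cP'$ is pointed, and its simple objects $\alpha'_g$ form a quotient $G'$ of $\Gamma$. The order of $G'$ is $\dim(\cP')=n$.

The functor $x\mapsto x\otimes\rho$ is an equivalence ${}_A\cP_{w(A)}\to\cQ'$ of left $\cP'$-module categories. By Lemma \ref{w} we have $w(A)\cong A$, so $\cQ'$ is the regular left $\cP'$-module category. Its simple objects are the $n$ distinct objects $\alpha'_g\rho'$, where the bimodule $\rho'$ has underlying object $A\otimes\rho$ and dimension $d$.

Let $z\in\Gamma$. For an object $y=x\otimes\rho$ of $\cQ$, consider
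$$x\otimes\rho\otimes z\to x\otimes w(z)\otimes\rho\to w(z)\otimes x\otimes\rho,$$
where the second map is the half-braiding of $w(z)$. This is an isomorphism between the $\cP$-bimodule endofunctors $y\mapsto y\otimes z$ and $y\mapsto w(z)\otimes y$ of $\cQ$. It is therefore an isomorphism of bimodules when $y$ is an $A$-$A$ bimodule. Since $w(z)=-z$, we obtain $\rho'\alpha'_g=\alpha'_{-g}\rho'$.

The dual of $\rho'$ is $\alpha'_t\rho'$ for some $t$. Dualizing again gives $\rho'=\alpha'_t\rho'\alpha'_{-t}=\alpha'_{2t}\rho'$, so $t=0$. Hence $\rho'^2=1+\sum_g m_g\alpha'_g\rho'$ for some integers $m_g$. Conjugation by $\alpha'_h$ fixes $\rho'^2$ and sends $\alpha'_g\rho'$ to $\alpha'_{g+2h}\rho'$, so all of the $m_g$ are equal. Comparing dimensions shows that they equal $1$.
\end{proof}

We keep the notation $\cH'$, $\cP'$, $G'$, $\alpha'_g$ and $\rho'$ whenever an algebra $A$ in $\cP$ has been specified.

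\section{Module categories}

\subsection{Fusion modules}

Let $\cM$ be an indecomposable module category over $\cH$, and let $V$ be the vector space with orthonormal basis the simple objects of $\cM$. The $\alpha_g$ permute this basis, and $\rho$ acts by a symmetric matrix of nonnegative integers.

Let $X_1,\dots,X_r$ be the orbits of $G$ on the basis, and let $e_i$ be the sum of the elements of $X_i$. For $x\in X_i$ put $a_{ij}=(\rho x,e_j)$. This does not depend on $x$, because $\rho\alpha_g=\alpha_{-g}\rho$. We have $\rho e_j=\sum_i a_{ij}e_i$. Let $V_0$ be the orthogonal complement of the $e_i$, and let $G_x$ be the stabilizer of $x$.

\begin{lemma}\label{two}
There are exactly two orbits, and
$$a_{11}+a_{22}=n,\qquad a_{12}a_{21}=a_{11}a_{22}+1,\qquad |X_1|a_{12}=|X_2|a_{21}.$$
The operator $\rho$ restricts to an isometry of $V_0$. For $x\in X_i$ we have
\begin{equation}\label{dimend}
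\dim(\iend(x))=|G_x|(1+a_{ii}d).
\end{equation}
\end{lemma}

\begin{proof}
On the span of the $e_i$ we have $\rho^2=1+n\rho$. This polynomial is irreducible over $\mathbb{Q}$, so the integer matrix $(a_{ij})$ has eigenvalues $d$ and $-1/d$, each with multiplicity $r/2$. On the eigenspace for $d$, every object of $\cH$ acts by its dimension. Hence this eigenspace is one-dimensional, and $r=2$.

The first two equations say that the trace is $n$ and the determinant is $-1$. Both sides of the third equal $(\rho e_1,e_2)$. On $V_0$ the operator $\sum_g\alpha_g$ vanishes, so the symmetric operator $\rho$ has square $1$ there. Finally, $\sum_g(\alpha_gx,x)=|G_x|$ and $\sum_g(\alpha_g\rho x,x)=|G_x|a_{ii}$, which gives (\ref{dimend}).
\end{proof}

\begin{lemma}\label{freeorbit}
Suppose that $G$ acts freely on $X_i$, and let $X_j$ be the other orbit. Then $a_{ij}=1$ and $a_{ii}\in\{0,1,n-1,n\}$. If $a_{ii}=1$, then $X_j$ consists of a single object.
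\end{lemma}

\begin{proof}
Put $a=a_{ii}$. Take $x\in X_i$ and write $\rho x=\sum_gc_g\alpha_gx+\xi$, with $\xi$ supported on $X_j$. Then $\sum_gc_g=a$, and
$$\sum_gc_g^2+(\xi,\xi)=(\rho^2x,x)=1+\sum_g(\alpha_g\rho x,x)=1+\sum_gc_g .$$
By Lemma \ref{two} we have $a_{ij}\neq0$, so $\xi\neq0$. Since $c_g^2\geq c_g$, it follows that $\xi$ is simple. Thus $a_{ij}=1$, and Lemma \ref{two} gives
$$n=|X_j|\,\big(a(n-a)+1\big).$$
If $2\leq a\leq n-2$, then $n\geq5$ and the right hand side is at least $2n-3>n$, which is impossible. If $a=1$, the equation says that $|X_j|=1$.
\end{proof}

Without a free orbit there are many more solutions. For example, when $n=11$ we can let $G$ act trivially on two basis vectors and let $\rho$ act by $\left(\begin{smallmatrix}3&5\\5&8\end{smallmatrix}\right)$. The next step excludes such fusion modules by composing with a Morita equivalence.

\subsection{Standard and exceptional module categories}

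Since $n$ is odd we have $a_{11}\neq a_{22}$. From now on we number the orbits so that $a_{11}<a_{22}$. We write $\cM_i$ for the indecomposable $\cP$-module category spanned by $X_i$.

For $x\in X_1$, the component $A$ of $\iend(x)$ in $\cP$ is the internal endomorphism algebra of $x$ over $\cP$. It is supported on $G_x$, and $\cM_1\cong\cP_A$. The object $x$ is a left $A$-module, and so defines a simple object $\kappa$ of ${}_A\cM$.

\begin{lemma}\label{reduce}
The group $G'$ acts freely on the orbit of $\kappa$, and the diagonal entry of this orbit is $a_{11}$. Consequently $a_{11}$ is $0$ or $1$.
\end{lemma}

\begin{proof}
The algebra $\iend(\kappa)$ in $\cH'$ is $\iend(x)$ regarded as an $A$-$A$ bimodule. Its component in $\cP'$ is $A$, which is the unit of $\cH'$. Hence $\kappa$ has trivial stabilizer. By (\ref{dimend}),
$$\dim(\iend(\kappa))=\dim(\iend(x))/\dim(A)=1+a_{11}d .$$
By Lemma \ref{dual} we may apply (\ref{dimend}) over $\cH'$, and this identifies the diagonal entry as $a_{11}$. Lemma \ref{freeorbit}, also applied over $\cH'$, gives $a_{11}\in\{0,1,n-1,n\}$. Finally, $a_{11}<n/2$.
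\end{proof}

\begin{definition}
We call $\cM$ standard if $a_{11}=0$, and exceptional if $a_{11}=1$.
\end{definition}

\begin{lemma}\label{type}
Let $A$ be any algebra in $\cP$. Then ${}_A\cM$ is standard over $\cH'$ if and only if $\cM$ is standard over $\cH$.
\end{lemma}

\begin{proof}
A module category is standard exactly when it has a nonzero object whose internal endomorphism object lies in the pointed part. If $y\in{}_A\cM$ has this property, so does its underlying object in $\cM$. If $x\in\cM$ has this property, so does the free module $A\otimes x$, since $\iend(A\otimes x)\cong A\otimes\iend(x)\otimes\bar A$.
\end{proof}

\begin{theorem}\label{general}
Let $\cH$ be a Haagerup-Izumi category for an abelian group of odd order. Every indecomposable module category $\cM$ over $\cH$ is standard or exceptional. Up to equivalence, the assignment $\cM\mapsto\cM_1$ gives
\begin{enumerate}
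\item a bijection from the standard module categories to the indecomposable module categories $\cP_A$ over $\cP$, with inverse $\cP_A\mapsto\cH_A$;
\item a bijection from the exceptional module categories to those $\cP_A$ for which $1+\rho'$ has an algebra structure in ${}_A\cH_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{reduce}. Suppose that $\cM_1\cong\cP_A$, and let $x\in X_1$ correspond to the module $A$. Then the component of $\iend(x)$ in $\cP$ is the algebra $A$.

If $\cM$ is standard, then $\iend(x)=A$, so $\cM\cong\cH_A$. Conversely, $\cH_A$ is standard and $(\cH_A)_1=\cP_A$. This proves (1).

If $\cM$ is exceptional, then Lemma \ref{reduce} gives $\iend(\kappa)=1+\alpha'_g\rho'$ for some $g$. Replacing $\kappa$ by another object in its orbit, we may assume that $g=0$. Thus ${}_A\cM$ is the category of modules over an algebra $1+\rho'$. This algebra is unique by Lemma \ref{onealg}, so ${}_A\cM$ is determined by $A$. Hence so is $\cM$.

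Conversely, suppose that $1+\rho'$ is an algebra in ${}_A\cH_A$. Its category of modules is ${}_A\cM$ for some $\cM$, and contains an object $y$ with $\iend(y)=A\oplus\rho'$ as a bimodule. This contains the unit of $\cH$ once, so $y$ is simple in $\cM$. The component of $\iend(y)$ in $\cP$ is the algebra $A$, and $\dim(\iend(y))=\dim(A)(1+d)$. By (\ref{dimend}), the orbit of $y$ has diagonal entry $1<n/2$. So $\cM$ is exceptional and $\cM_1\cong\cP_A$.
\end{proof}

\subsection{Uniqueness of the exceptional module category}

To compare two exceptional module categories, we compose one of them with the Morita equivalence given by the other.

\begin{lemma}\label{single}
Suppose that $B=1+\rho$ is an algebra in $\cH$. Then $|X_2|=1$ for every exceptional module category $\cM$ over $\cH$.
\end{lemma}

\begin{proof}
We first compute the action of $\rho$. For $x\in X_1$ we have $\rho x=s(x)+\xi_x$, with $s(x)\in X_1$ and $\xi_x$ supported on $X_2$. Since $\rho$ is symmetric, $s$ is an involution. For distinct $x,x'\in X_1$, the vector $x-x'$ lies in $V_0$, so
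$$2=\|\rho(x-x')\|^2=\|s(x)-s(x')\|^2+\|\xi_x-\xi_{x'}\|^2=2+\|\xi_x-\xi_{x'}\|^2 .$$
Thus $\xi_x$ does not depend on $x$. Since $\xi_{\alpha_gx}=\alpha_{-g}\xi_x$, it is equal to $\beta e_2$ for some integer $\beta$.

Put $m=|X_2|$. This divides $n$, and we have $a_{12}=\beta m$ and $a_{22}=n-1$. For $z\in X_2$, symmetry gives $\rho z=\beta e_1+\zeta_z$ with $\zeta_z$ supported on $X_2$. The vector $z-e_2/m$ lies in $V_0$ and has squared norm $1-1/m$. The same is therefore true of
$$\rho(z-e_2/m)=\zeta_z-\frac{n-1}{m}e_2 .$$
It follows that the integer vector $\zeta_z-\frac nm e_2$ has squared norm $1$ and coordinate sum $-1$. Hence
$$\rho z=\beta e_1+\frac nm e_2-t(z)$$
for some $t(z)\in X_2$. The map $t$ is an involution, and $t(\alpha_gz)=\alpha_{-g}t(z)$. Since $m$ is odd, $t$ has a fixed point $z_0$.

Suppose that $m>1$. Choose $g\notin G_{z_0}$, and put $z=\alpha_gz_0$ and $z'=t(z)=\alpha_{-g}z_0$. Since $n$ is odd, the objects $z_0$, $z$ and $z'$ are distinct. We have
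$$(1+\rho)(z-z_0)=z-z',\qquad (1+\rho)(z'-z_0)=z'-z .$$

Now write $[x]$ for the class of $B\otimes x$ in the Grothendieck group of ${}_B\cM$. Put $u=[z]-[z_0]$ and $u'=[z']-[z_0]$. By (\ref{free}),
$$(u,u)=(u',u')=1,\qquad (u,u')=-1,\qquad (u,[z_0])=0 .$$
Therefore $\{u,u'\}=\{y,-y\}$ for a simple object $y$ which does not occur in $[z_0]$. Then one of $[z]$ and $[z']$ is $[z_0]-y$. This has a negative coefficient, which is a contradiction.
\end{proof}

\begin{theorem}\label{unique}
A Haagerup-Izumi category for a cyclic group of odd order has at most one exceptional module category, up to equivalence.
\end{theorem}

\begin{proof}
Suppose that there is one. By Theorem \ref{general}, there is an algebra $A$ in $\cP$ such that $1+\rho'$ is an algebra in $\cH'$. By Lemma \ref{type}, the categories $\cH$ and $\cH'$ have the same number of exceptional module categories.

We claim that $G'$ is cyclic. By Lemma \ref{freeorbit}, the category of modules over $1+\rho'$ has an orbit consisting of a single object. So $\cP'$ has trivial associator. As $Z(\cP)\cong Z(\cP')$, we get $\Gamma\cong G'\times\widehat{G'}$. On the other hand, (\ref{seq}) shows that $\Gamma$ is generated by two elements. This proves the claim.

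We may therefore replace $\cH$ by $\cH'$, and assume that $1+\rho$ is an algebra in $\cH$, with $G$ still cyclic. Let $\cM$ be any exceptional module category. Take $x\in X_1$, and now let $A$ be the component of $\iend(x)$ in $\cP$. We count the simple objects of ${}_A\cM_2$ in two ways.

The two orbits of ${}_A\cM$ span ${}_A\cM_1$ and ${}_A\cM_2$. By Lemma \ref{reduce}, the first is free and has diagonal entry $1$. So by Lemma \ref{freeorbit}, the category ${}_A\cM_2$ has a single simple object.

By Lemma \ref{single}, the category $\cM_2$ has a single simple object, so $\cP$ acts on it through a fiber functor. Hence ${}_A\cM_2$ is the category of modules over a twisted group algebra of $G_x$. Since $G_x$ is cyclic this algebra is commutative, and it has $|G_x|$ simple modules.

Therefore $G_x$ is trivial, and $\cM_1$ is the regular module category over $\cP$. By Theorem \ref{general}, this determines $\cM$.
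\end{proof}

\begin{corollary}\label{count}
Let $G$ be cyclic. Then $\cH$ has one indecomposable module category for each subgroup of $G$ on which $\omega$ is trivial, and at most one other. If $\omega$ is nontrivial on every nonzero subgroup, then the regular module category is the only one.
\end{corollary}

\begin{proof}
Each subgroup on which $\omega$ is trivial supports exactly one algebra. Different subgroups give inequivalent module categories over $\cP$, since the subgroup is the stabilizer of every simple object. The first assertion now follows from Theorems \ref{general} and \ref{unique}.

Under the hypothesis of the second, the only algebra in $\cP$ is $1$. An exceptional module category would then have a free orbit with diagonal entry $1$. By Lemma \ref{freeorbit} it would also have an orbit of size one, and so $\omega$ would be trivial.
\end{proof}

\section{The Brauer-Picard groupoid}

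\subsection{The exceptional fusion category}

The dual categories of standard module categories are described by Lemma \ref{dual}. Those of exceptional module categories are quite different.

\begin{lemma}\label{simple}
Let $\cE$ be the dual category of an exceptional module category. Then the only invertible object of $\cE$ is $1$, and the only fusion subcategories of $\cE$ are $\Vect$ and $\cE$.
\end{lemma}

\begin{proof}
By Theorem \ref{general} we may assume that $\cE={}_B\cH_B$, where $B=1+\rho$. Let $\kappa$ be $B$ regarded as a $1$-$B$ bimodule, so that $\kappa\bar\kappa=1+\rho$. By Lemma \ref{freeorbit}, the simple objects of $\cH_B$ are the $\alpha_g\kappa$ and one further object $\eta$, and $\rho\kappa=\kappa+\eta$. Thus $\dim(\eta)=(d-1)\dim(\kappa)$.

By Frobenius reciprocity, $\bar\kappa\kappa=1+\hat\rho$ with $\hat\rho$ simple of dimension $d$. Since $\rho$ generates $\cH$, the object $\hat\rho$ generates $\cE$. For a simple object $\sigma$ of $\cE$ we have
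$$(\sigma\bar\sigma,\hat\rho)=(\kappa\sigma,\kappa\sigma)-1 .$$
So $\sigma$ generates $\cE$ unless $\kappa\sigma$ is simple.

Suppose that $\kappa\sigma=\alpha_g\kappa$. Then $\sigma$ is invertible, and $1+\rho=\kappa\sigma\bar\sigma\bar\kappa=1+\alpha_{2g}\rho$. Hence $g=0$, so $\sigma$ is a summand of $\bar\kappa\kappa$, and $\sigma=1$. If instead $\kappa\sigma=\eta$, then $\dim(\sigma)=d-1>1$. Since $\kappa\sigma$ is simple for invertible $\sigma$, this proves the first assertion.

It also shows that in a proper fusion subcategory, every nontrivial simple object $\sigma$ has dimension $d-1$. Decomposing $\sigma\bar\sigma$ would give $(d-1)^2=1+k(d-1)$ for an integer $k\geq0$. But $(d-1)^2=(n-2)d+2$ and $d$ is irrational, so this forces $k=-1$. Hence there is no such $\sigma$.
\end{proof}

\subsection{Outer automorphisms}

For the categories arising from subfactors, the following lemma is part of Izumi's description of the automorphism group \cite{Iz18}. We give a proof which does not need unitarity.

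\begin{lemma}\label{out}
If $G$ is cyclic, the natural map $\Out(\cH)\to\Aut(G)$ is injective.
\end{lemma}

\begin{proof}
Consider an autoequivalence acting trivially on $G$. After composing with conjugation by some $\alpha_g$, it fixes $\rho$, and hence every simple object. We may then take its underlying functor to be the identity.

The fusion rules are multiplicity free, so the tensor structure is given by nonzero scalars $J(x,y;z)$, one for each simple summand $z$ of $xy$. We omit $z$ when $xy$ is simple, and we may assume that $J(1,x)=J(x,1)=1$. Compatibility with the associator says that
\begin{equation}\label{cocycle}
J(x,y;p)J(p,z;r)=J(y,z;q)J(x,q;r)
\end{equation}
whenever the corresponding entry of the associator is nonzero. That is automatic, for admissible labels, if one of $x$, $y$ and $z$ is invertible. We may multiply $J(x,y;z)$ by $f(x)f(y)/f(z)$ for any nonzero scalars $f$ with $f(1)=1$, and we must show that we can reach $J=1$.

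Since $H^2(G,\C^\times)=0$, we can make $J(\alpha_g,\alpha_h)=1$. By choosing $f(\alpha_g\rho)$ we can also make $J(\alpha_g,\rho)=1$. Then (\ref{cocycle}) shows that $J(\alpha_g,x)=1$ for all $x$, and that $J(\alpha_g\rho,\alpha_h)=\chi(h)$ for a character $\chi$ of $G$. Taking $f(\alpha_g)=f(\alpha_g\rho)=\phi(g)$ for a character $\phi$ multiplies $\chi$ by $\phi^2$. Since $n$ is odd, we can make $\chi=1$.

Now (\ref{cocycle}) gives
$$J(\alpha_g\rho,\rho\alpha_h;\alpha_gz\alpha_h)=J(\rho,\rho;z),\qquad J(\rho\alpha_g,\rho;z)=J(\rho,\alpha_g\rho;z).$$
By the first equation, $J$ is determined by $\lambda=J(\rho,\rho;1)$ and $\mu(k)=J(\rho,\rho;\alpha_k\rho)$. The second then says that $\mu(k+g)=\mu(k-g)$, so $\mu$ is constant. Taking $f$ equal to $1$ on $\cP$ and to a suitable constant on $\cQ$, we can make $\mu=1$.

Finally, by Lemma \ref{onealg}, the associator for $x=y=z=r=\rho$ has a nonzero entry with $p=1$ and $q\neq1$. For this entry (\ref{cocycle}) says that $\lambda=\mu^2=1$.
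\end{proof}

\subsection{The Haagerup-Izumi subfactors}

Let $G=\Z/n\Z$, and suppose that $1+\rho$ is an algebra in $\cH$. This holds for the principal even part of a Haagerup-Izumi subfactor. By Lemma \ref{freeorbit} the class of $\omega$ is trivial, so each subgroup $H$ of $G$ supports a unique algebra $A_H$.

\begin{theorem}\label{main}
With these assumptions, the following hold.
\begin{enumerate}
\item There are exactly $\tau(n)+1$ indecomposable module categories over $\cH$, namely the $\cH_{A_H}$ and $\cH_{1+\rho}$.
\item The category $\cH$ is the only Haagerup-Izumi category in its Morita equivalence class in which $1+\rho$ has an algebra structure.
\item The Brauer-Picard group of $\cH$ is $\Out(\cH)$, and it embeds in $(\Z/n\Z)^\times$.
\item There are exactly $\tau(n)+1$ fusion categories Morita equivalent to $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module category $\cH_{1+\rho}$ is exceptional, so (1) follows from Corollary \ref{count}.

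By Lemma \ref{simple}, the dual category of $\cH_{1+\rho}$ is not a Haagerup-Izumi category. By Theorems \ref{general} and \ref{unique}, there is only one subgroup $H$ for which $1+\rho'$ is an algebra in ${}_{A_H}\cH_{A_H}$, and this subgroup is $0$. This proves (2).

It also shows that the regular module category is the only one whose dual category is equivalent to $\cH$. By Section \ref{morita}, the Brauer-Picard group is therefore $\Out(\cH)$. Now (3) follows from Lemma \ref{out}.

An autoequivalence of $\cH$ preserves every subgroup of the cyclic group $G$, so it fixes each $\cH_{A_H}$. It must then fix the one remaining module category as well. Thus the Brauer-Picard group acts trivially on the set of indecomposable module categories, and their dual categories are pairwise inequivalent. This proves (4).
\end{proof}

\begin{corollary}
With the same assumptions, $\cH$ contains exactly $2\tau(n)+n+1$ algebras up to isomorphism. They are the $A_H$, of dimension $|H|$; the $\rho A_H\rho$, of dimension $|H|d^2$; the $1+\alpha_g\rho$, of dimension $1+d$; and $\iend(\eta)$, of dimension $n(1+(n-1)d)$.
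\end{corollary}

\begin{proof}
Every algebra is $\iend(x)$ for a simple object $x$ in one of the module categories of Theorem \ref{main}. For $A=A_H$, the category $\cP_A$ is indecomposable over its dual category $\cP'$, which is pointed. So the invertible objects of $\cH'$ act transitively on the simple objects $y$ of $\cP_A$. They therefore also act transitively on the simple objects $\rho y$ of $\cQ_A$. Hence $\cH_A$ gives just the two algebras $A$ and $\rho A\rho$.

The category $\cH_{1+\rho}$ gives the $n$ distinct algebras $\iend(\alpha_g\kappa)=1+\alpha_{2g}\rho$, and the algebra $\iend(\eta)$, whose dimension is given by (\ref{dimend}). Algebras with inequivalent module categories are not isomorphic.
\end{proof}

\begin{corollary}
Suppose that the even parts of two Haagerup-Izumi subfactors for cyclic groups of odd order have braided equivalent centers. Then the subfactors have isomorphic standard invariants.
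\end{corollary}

\begin{proof}
The principal even parts are Morita equivalent, so by Theorem \ref{main}(2) they are tensor equivalent. Every tensor equivalence between unitary fusion categories is isomorphic to a unitary one \cite{Re}. After composing with conjugation by some $\alpha_g$, we obtain a unitary equivalence sending $\rho$ to $\rho$.

By Lemma \ref{onealg}, it carries one Q-system to an algebra isomorphic to the other. The isomorphism is a scalar on $\rho$. Both Q-systems have the same normalization, so this scalar has modulus one and the isomorphism is unitary.
\end{proof}

For the last application, $\cH$ can be any Haagerup-Izumi category of odd order. Let $E_0$ be the connected \'etale algebra in $Z(\cH)$ corresponding to the subcategory $\cP$, as in Section \ref{center}. It has dimension $1+d^2$.

\begin{corollary}\label{etale}
Let $E\neq1$ be a connected \'etale algebra in $Z(\cH)$. Then either $E$ contains $E_0$ as a subalgebra, or $E$ is the Lagrangian algebra of an exceptional module category.
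\end{corollary}

\begin{proof}
The algebra $E$ is contained in the Lagrangian algebra of some indecomposable module category $\cM$, and it corresponds to a proper fusion subcategory $\cS$ of the dual category. If $\cM$ is exceptional then $\cS=\Vect$ by Lemma \ref{simple}, so $E$ is the whole Lagrangian algebra.

Otherwise $\cM=\cH_A$ with $A$ in $\cP$. The tensor functor $z\mapsto z\otimes A$ uses only the half-braiding with objects of $\cP$, so it factors through $Z_{\cP}(\cH)$. Taking right adjoints shows that $E_0$ is a subalgebra of $L_A$. It corresponds to a subcategory of $\cH'$ of dimension $n$. Every proper fusion subcategory of $\cH'$ lies in $\cP'$, so this subcategory is $\cP'$, and it contains $\cS$. Hence $E$ contains $E_0$.
\end{proof}

\end{document}
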